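# Semi-parametric estimation of shifts of a rough pattern: exact asymptotics for any number of curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate the shifts between $J$ noisy translates of an unknown periodic pattern. If the pattern has infinite Fisher information, the rate $\sqrt n$ can be beaten and the number of curves matters at first order. For patterns whose spectral tail is asymptotically a power law of index $2H$, we find the exact minimax risk and the limit distribution of an optimal estimator, for every $H\in(0,1)$ and every growth of $J$. Ignorance of the pattern is asymptotically free if and only if $J/n^{1/(2H)}\to\infty$. At the threshold, the risk is given by a fixed point equation whose solution is unique because of a dilation identity.

## 1. Introduction

Repeated records of one phenomenon often differ by a delay, which must be removed before they are averaged. Sharp features, such as jumps and cusps, make this alignment more accurate, provided that they can be learned from the records themselves. We quantify this effect in the model
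$$dY_j(t)=f(t-\theta_j)\,dt+\sqrt{2\pi/n}\;dB_j(t),\qquad t\in[0,2\pi],\quad j=1,\dots,J,$$
where $f$ is an unknown $2\pi$-periodic function and the $B_j$ are independent Brownian motions.

Gamboa, Loubes and Maza [7] minimize a weighted Fourier contrast. Their Theorem 3.1 gives asymptotic normality at rate $\sqrt n$ for fixed $J$, with a variance that is in general not optimal. Vimond [18] reaches the efficient variance when $\sum_l|l||c_l(f)|<\infty$. Bigot and Gadat [3] and Bigot and Gendre [4] let $J$ grow, with the aim of estimating the pattern. For a single smooth symmetric curve, Dalalyan, Golubev and Tsybakov [6] find the second order term of the risk.

Less is known when $f'\notin L^2$. If $f$ is known, jumps and cusps lead to fast rates and to Pitman estimators built on fractional Brownian motion; see [10, 15]. For a single unknown symmetric curve, Castillo and Cator [5] obtain rates faster than $\sqrt n$ and prove that the semi-parametric rate is slower than the parametric one. That work is the closest to ours. A related problem is synchronization from pairwise measurements with independent noises and a fixed number of frequencies. There, Perry, Wein, Bandeira and Moitra [16] propose a message passing algorithm, and Yang, Wee and Fan [19] compute the Bayes error.

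We determine the rate, the exact constant and the limit distribution for rough patterns and an arbitrary sequence $J=J_n$ (Theorem 3.1). There is a transition at $J\asymp n^{1/(2H)}$, and below it a second one at $H=1/4$. The optimal risk can be reached without knowing the parameters of the power law (Corollary 3.3).

Several of our tools are borrowed. The weights of the Gaussian regime are classical in time delay estimation [11] and also appear in [6]. The preliminary estimator is a form of frequency marching [1]. We also use Kotlarski's identity [12], state evolution [2, 16], the cavity method [13] and pinning [14]. The dilation argument is modelled on Pohozaev's identity for elliptic equations. We prove the versions that we need.

Section 2 describes the model and the preliminary estimator. Section 3 contains the main results and Section 4 gives examples. Technical results are stated in Section 5 and proved in Section 6.

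## 2. Semi-parametric estimation of shifts

### 2.1. Model

As in [7], we work with the Fourier coefficients $c_l=\frac1{2\pi}\int_0^{2\pi} f(t)e^{-ilt}dt$. Setting $\mu_l=\sqrt n\,c_l$, we observe
$$y_{jl}=\mu_le^{-il\theta_j}+\xi_{jl},\qquad 1\le j\le J,\quad l\ge1, \tag{1}$$
where $J\geq 2$ and the $\xi_{jl}$ are independent circular complex Gaussian variables $\mathcal{CN}(0,1)$. The parameters of interest are $\alpha_j=\theta_j-\theta_1$. Estimation errors are taken modulo $2\pi$ in $(-\pi,\pi]$. We write $\operatorname{av}_j=J^{-1}\sum_j$.

Estimators may be randomized. Adding independent Gaussian noise splits (1) into independent copies with $n$ replaced by $\delta_1n,\dots,\delta_kn$, whenever $\sum\delta_i=1$.

### 2.2. Identifiability and classes of patterns

Fix $A>0$, $H\in(0,1)$, $c_*>0$, a finite set $\Lambda$ of positive integers with greatest common divisor 1, and a function $\eta$ decreasing to 0. The class $\mathcal F=\mathcal F(A,H,\eta)$ consists of the patterns such that
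$$\min_{l\in\Lambda}|c_l|\ge c_*,\qquad \Big|\sum_{l\ge x}|c_l|^2-\frac{A}{2H}x^{-2H}\Big|\le\eta(x)x^{-2H}\quad(x=1,2,\dots). \tag{2}$$
The first condition makes the $\alpha_j$ identifiable. To exclude degenerate classes, we assume that $\eta(x)\ge3x^{-1/4}$ and that some $f_0$ satisfies (2) with $\eta/3$. This is used only for lower bounds. Any function with minimal period $2\pi$ and $\sum_{l\ge x}|c_l|^2\sim Ax^{-2H}/(2H)$ is such an $f_0$ for suitable $\Lambda,c_*,\eta$.

Put $s_l=nAl^{-2H-1}$. By (2), the sums of $|\mu_l|^2$ and of $s_l$ over $[x,(1+\epsilon)x)$ are equivalent as $x\to\infty$, uniformly on $\mathcal F$, for each $\epsilon>0$. Cutting into such blocks, we may replace $|\mu_l|^2$ by $s_l$ in the smoothly weighted sums below.

All limits are uniform in $f\in\mathcal F$ and $\theta$. We repeatedly use the diagonal argument: if the $\limsup_n$ of a maximal error can be made arbitrarily small by a choice of tuning parameters, then the error vanishes along some deterministic, slowly varying sequence of these parameters.

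### 2.3. Estimation

Given estimates $\tilde\theta_j$ and weights $w_l\in[0,1]$, set
$$z_{jl}=y_{jl}e^{il\tilde\theta_j},\qquad z_{\cdot l}=\operatorname{av}_jz_{jl},\qquad U_j=\sum_l lw_l\operatorname{Im}(z_{jl}\overline{z_{\cdot l}}).$$
The vector $(U_j)$ is proportional to the gradient of the contrast of [7]. Suppose that $\tilde\theta_j=\theta_j+\theta_0+e_j$ is independent of the noise entering $U$. The diagonal term $|z_{jl}|^2/J$ is real. Hence, conditionally on $\tilde\theta$,
$$\mathbb EU_j=\operatorname{av}_i g(e_j-e_i),\qquad \operatorname{Var}U_j\le C\sum_l l^2w_l^2\big(|\mu_l|^2+J^{-1}\big), \tag{3}$$
where $g(h)=\sum_l lw_l|\mu_l|^2\sin(lh)$. As $U_j$ is a quadratic polynomial in Gaussian variables, its centred $L^p$ norms are at most $C_p$ times its standard deviation.

Choose integers $n_l$ with $\sum_{l\in\Lambda}n_ll=1$, and start from $\tilde\theta_j=-\sum_{l\in\Lambda}n_l\arg y_{jl}$. Let $N_k=2^kN_0$, where $N_0\ge\max\Lambda$ is a large constant. At step $k\ge1$, take $w=\mathbf 1_{(N_{k-1},N_k]}$ and $D_k=\sum l^2w_ls_l$, and replace $\tilde\theta_j$ by $\tilde\theta_j-U_j/D_k$. Stop at the last $k$ with $N_k\le M$. We call the result the *pilot with cutoff $M$*.

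**Theorem 2.1.** *Let $r(x)^2=x^{2H-2}/n+x^{4H-1}/(n^2J)$. If $M\to\infty$ and $Mr(M)$ is bounded, the pilot satisfies $\tilde\theta_j=\theta_j+\theta_0+e_j$ modulo $2\pi$, where $\theta_0$ does not depend on $j$, the vector $(e_j)$ is exchangeable, $\sum e_j=0$, and $\|e_j\|_p\le C_p\,r(M)$ for all $p<\infty$.*

**Proof.** Since $|\arg(1+z)|\le\pi|z|$, the initial errors $e_j^0$ are, up to a common constant, i.i.d. with $L^p$ norms $O(n^{-1/2})$. The recursion is symmetric in the curves, so it preserves exchangeability. We centre the errors only at the end, and it suffices to bound $e_1-e_2$.

Let $K$ be the last step and $r=r(N_K)\asymp r(M)$. Let $\nu_j^k$ be the conditionally centred part of $U_j/D_k$, and $\nu_j^0=e_j^0$. By (3),
$$\|\nu_j^k\|_p\le C_pr(N_k)\le C_pr\,2^{(1-H)(K-k)}.$$
Put $t_k=r2^{(1-H/2)(K-k)}$, $B_j=\max_k|\nu_j^k|/t_k$ and $B=\max(1,B_1,B_2,32\operatorname{av}_iB_i)$. All moments of $B$ are bounded. The set $\mathcal J=\{i:B_i\le B\}$ contains 1 and 2 and misses a proportion at most $1/32$ of the curves. Let $\Delta_k$ be the diameter of $\{e_i^k:i\in\mathcal J\}$.

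Write $R_k(h)=h-g(h)/D_k$. If $N_0$ is large, then
$$|R_k'(h)|\le\min(3,\tfrac1{32}+N_k^2h^2),\qquad |g|/D_k\le3/N_k.$$
Step $k$ changes $e_j-e_{j'}$ into $\operatorname{av}_i[R_k(e_j-e_i)-R_k(e_{j'}-e_i)]-\nu_j^k+\nu_{j'}^k$. Separating $i\in\mathcal J$ from $i\notin\mathcal J$ gives
$$\Delta_k\le\big(\tfrac18+N_k^2\Delta_{k-1}^2\big)\Delta_{k-1}+2Bt_k.$$
Since $\Delta_0\le 2Bt_0$ and $t_{k-1}\le2t_k$, induction gives $\Delta_k\le4Bt_k$ as long as $BN_kt_k\le1/24$.

Suppose that this condition first fails at step $\tau\geq1$. As $N_kt_k$ increases, each step $k\ge\tau$ moves a curve of $\mathcal J$ by at most $3/N_k+Bt_k\le CBt_k$. Thus $\Delta_K\le CBt_\tau$. Moreover $1/24<BN_\tau t_\tau\le CB2^{-H(K-\tau)/2}$. In all cases, therefore, $\Delta_K\le CrB^{2/H}$. ∎

The final estimator refines the pilot on an independent copy of the data. In the Gaussian regime below, one more Newton step suffices. In regime (P), we alternate between estimating the pattern and computing a posterior distribution for each shift. The constructions are in Section 6.

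## 3. Asymptotic distribution and minimax risk

Let $S(\omega)=\omega^{-2H-1}$ on $(0,\infty)$. For $q\ge0$ with $\int(\omega^2\wedge1)q<\infty$, put
$$\psi_q(u)=2\int_0^\infty(1-\cos\omega u)q(\omega)\,d\omega.$$
Let $X_q$ be a measurable Gaussian process with $X_q(0)=0$, mean $-\psi_q$, and $\operatorname{Var}(X_q(u)-X_q(v))=2\psi_q(u-v)$. It is the log-likelihood ratio for the shift of a known signal with spectrum $q$. Call $q$ *admissible* if moreover $q\ge cS$ on $(0,c]$ for some $c>0$. For such $q$, define
$$p_q=\frac{e^{X_q}}{\int_{\mathbb R}e^{X_q}},\qquad T_q=\int up_q(u)\,du,\qquad m_q(\omega)=\mathbb E\Big|\int e^{i\omega u}p_q(u)\,du\Big|^2.$$

Let $a,b\ge0$ with $a+b>0$, and with $b>0$ if $H\ge1/4$. By Proposition 5.2, the equation
$$q(\omega)=F(\omega,m_q(\omega)),\qquad F(\omega,m)=\frac{mS(\omega)^2}{a+b\,mS(\omega)},\quad F(\omega,0)=0, \tag{4}$$
has a unique admissible solution $q_*$. It represents the part of the spectrum that can be learned from imperfectly aligned curves.

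For $H<1/4$ and fixed $J$, let $X_{ij}$ be independent copies of $X_{S^2/J}$. Let $T^J$ be the barycentre of the density proportional to $\exp\sum_{i<j}X_{ij}(v_i-v_j)$ on $\{v\in\mathbb R^J:v_1=0\}$.

Finally, set
$$\rho=(nA)^{\frac1{2H}},\qquad L=(nAJ)^{\frac1{2H+1}},\qquad N_*=(n^2A^2J)^{\frac1{4H+1}},\qquad\gamma_n=J/\rho,$$
$$\mathcal R_n=\inf_{\hat\alpha_2}\ \sup_{f\in\mathcal F,\,\theta}\mathbb E(\hat\alpha_2-\alpha_2)^2.$$

**Theorem 3.1.** *In each regime below, there is an estimator such that, for every fixed $d\le\liminf J_n$, the vector $Z_n=(\hat\alpha_j-\alpha_j)_{2\le j\le d}$ has the stated limit. Convergence holds in distribution and for second moments, uniformly in $f\in\mathcal F$ and $\theta$.*

**(G)** *Let $H\ge1/4$ and $\gamma_n\to0$. Then $\sqrt{I_n}Z_n\to\mathcal N(0,\mathrm{Id}+\mathbf 1\mathbf 1^\top)$ and $\mathcal R_n\sim2/I_n$, where*
$$I_n=\frac{2\pi\,nA\,L^{2-2H}}{(2H+1)\sin\big(\pi\frac{2-2H}{2H+1}\big)}\ \text{ if }H>\tfrac14,\qquad I_n=\tfrac13n^2A^2J\log\frac1{\gamma_n}\ \text{ if }H=\tfrac14.$$

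**(P)** *Suppose that one of the following holds.*

- *$\gamma_n\to\gamma\in(0,\infty]$. Then put $N=\rho$ and $(a,b)=(1/\gamma,1)$.*
- *$H<1/4$, $\gamma_n\to0$ and $J\to\infty$. Then put $N=N_*$ and $(a,b)=(1,0)$.*

*With $T_1,\dots,T_d$ independent copies of $T_{q_*}$, we have $NZ_n\to(T_j-T_1)_{2\le j\le d}$ and $\mathcal R_n\sim2N^{-2}\,\mathbb ET_{q_*}^2$.*

**(F)** *Let $H<1/4$ and let $J$ be fixed. Then $N_*Z_n\to(T_j^J)_{2\le j\le d}$ and $\mathcal R_n\sim N_*^{-2}\,\mathbb E(T_2^J)^2$.*

Every sequence $J_n\ge2$ has a subsequence in one of these regimes. In particular, uniformly in $J$,
$$\mathcal R_n\asymp\begin{cases} n^{-1}(nJ)^{-\frac{2-2H}{2H+1}}\vee n^{-1/H},&H>1/4,\\ (n^2J)^{-\frac2{4H+1}}\vee n^{-1/H},&H<1/4.\end{cases}$$

**Proof.** The limits are well defined by Lemma 5.1 and Proposition 5.2. Letting $\delta\to0$ slowly in Proposition 5.3 gives the estimator and the upper bound on $\mathcal R_n$. Proposition 5.4 gives the lower bound. ∎

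**Corollary 3.2.** *Let $\mathcal R_n^0$ be the minimax risk when $f=f_0$ is known. Then $\mathcal R_n^0\sim2\rho^{-2}\mathbb ET_S^2$, and $\mathcal R_n/\mathcal R_n^0\to1$ if and only if $J_n/n^{1/(2H)}\to\infty$.*

**Proof.** For $\gamma=\infty$ we have $q_*=S$, and the lower bound is proved with $f_0$ known. When $f_0$ is known, further curves can be simulated, so the upper bound for $\gamma=\infty$ applies to $\mathcal R_n^0$. For $\gamma<\infty$ we have $S-q_*\ge S/(1+\gamma S)$, so $\mathbb ET_{q_*}^2>\mathbb ET_S^2$ by Lemma 5.1(d). It remains to note that $\mathcal R_n$ is nonincreasing in $J$. ∎

**Corollary 3.3.** *Given $\eta,\Lambda,c_*$, there is an estimator, not depending on $(A,H)$, whose maximal risk on $\mathcal F(A,H,\eta)$ is $(1+o(1))\mathcal R_n$ for every $(A,H)$ and in every regime.*

**Proof.** Split off a copy of size $n/\log n$. From its first curve, estimate $\sum_{x\le l<2x}|c_l|^2$ without bias at $x=\lceil n^{1/10}\rceil$ and $x=\lceil n^{1/5}\rceil$. Outside an event of probability $O(n^{-p})$ for all $p$, the relative errors are at most $n^{-1/4}$. Equating the two estimates with $A(1-2^{-2H})x^{-2H}/(2H)$ and rounding gives rational $\hat A,\hat H$ with
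$$|\hat A-A|+|\hat H-H|\log n\le C\eta(n^{1/10}).$$
Put $\epsilon_n=\eta(n^{1/10})^{1/2}$ and $x_n=n^{1/\hat H}$. Let $\mathcal C$ be the set of sequences $(c_l)_{l\le x_n}$ coming from the classes $\mathcal F(A',H',\eta)$ with $|A'-\hat A|+|H'-\hat H|\log n\le\epsilon_n$. Apply to the frequencies $l\le x_n$ of the remaining data an estimator that is minimax for $\mathcal C$ up to $e^{-n}$.

Outside the exceptional event, $\mathcal C$ contains the true sequence. Extend any element of $\mathcal C$ by $c_l=\sqrt A\,l^{-H-1/2}$. It then satisfies (2) at $(A,H)$ with modulus $C(\eta(x)+\epsilon_n\mathbf 1_{x\le x_n})$. For large $n$, the inequality $x\le x_n$ implies $n\ge x^{H/2}$. So this modulus is dominated by a function $\eta'\downarrow0$ that does not depend on $n$. The estimator of Theorem 3.1 for $\mathcal F(A,H,\eta')$ can be chosen to use only frequencies below $\rho\log n\le x_n$. Its asymptotic risk does not depend on $\eta'$, and it bounds the minimax risk on $\mathcal C$. ∎

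**Remark 3.4.** The Fourier model of [7] keeps only $l\le(n-1)/2$. Our lower bounds hold there a fortiori. The upper bounds hold there for all $J$ if $H>1/2$, since then $\rho=o(n)$. They also hold for $1/4<H\le1/2$ and $J=o(n^{2H})$: then $L=o(n)$, and the cutoff $M$ in Proof 6.3 can be capped at $(n-1)/2$. Like [7], we do not treat the aliasing caused by sampling $f$ on a grid.

## 4. Applications

**Jumps.** Let $f$ have minimal period $2\pi$ and be piecewise $C^2$, with jumps $\kappa_k\ne0$ at points $t_k$. Then $c_l=(2\pi il)^{-1}\sum_k\kappa_ke^{-ilt_k}+O(l^{-2})$, so $H=1/2$ and $A=\sum\kappa_k^2/(4\pi^2)$. Here $\psi_S(u)=\pi|u|$. The Pitman variance for the log-likelihood $B(t)-|t|/2$, with $B$ a two-sided Brownian motion, is $16\zeta(3)$ [17]. Hence
$$\mathcal R_n\sim\frac{2}{\pi(nA)^{3/2}\sqrt J}\quad(J\ll n),\qquad\mathcal R_n\sim\frac{8\zeta(3)}{(\pi nA)^2}\quad(J\gg n).$$
Our estimator has these risks at $f$. Their optimality refers to the class (2), which also contains paths of Brownian type.

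**Cusps.** A single singularity $|t|^\beta$ with $0<|\beta|<1/2$ gives $H=\beta+1/2$. On the corresponding class, the risk with known pattern is recovered exactly when $J\gg n^{1/(2\beta+1)}$.

**Regular patterns.** For comparison, we record a simple variant of the sieve estimator of [18] that needs no smoothness assumption. When $f'\in L^2$, it has the efficient limit law whatever the number of curves.

**Proposition 4.1.** *Let $f\in L^2$ have minimal period $2\pi$. Let $\hat\alpha_j$ maximize $\operatorname{Re}\sum_{l\le\log n}y_{jl}\overline{y_{1l}}e^{il\alpha}$, and put $I=2n\sum_{l\le\log n}l^2|c_l|^2$. Then $\sqrt I\,Z_n\to\mathcal N(0,\mathrm{Id}+\mathbf 1\mathbf 1^\top)$ in distribution.*

**Proof.** Write the criterion as $G(h)$ with $h=\alpha-\alpha_j$. We have $\mathbb E[G(0)-G(h)]\ge cnh^2$ on $[-\pi,\pi]$. The first two derivatives of $G-\mathbb EG$ are uniformly $O_P(\sqrt n\log^3n)$. So the maximizer is $O_P(n^{-1/2}\log^3n)$, and on that range $G''=-(1+o_P(1))I/2$. After rephasing the noise,
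$$G'(0)=-\sum_{l\le\log n}l\operatorname{Im}[(\xi_{jl}-\xi_{1l})\overline{\mu_l}]+O_P(\log^2n).$$
Taylor's formula concludes. ∎

## 5. Technical Lemmas

For an interval $\mathcal W\ni0$, let $p_{q,\mathcal W}$ be the density on $\mathcal W$ proportional to $e^{X_q}$.

**Lemma 5.1.**

(a) *Let $q$ be admissible, $\psi_q\le1$ on $[0,\tau]$ and $|\mathcal W|\ge2\tau$. Then $\mathbb Ep_{q,\mathcal W}(u)\le C\tau^{-1}e^{-\psi_q(u)/5}$, with $C$ absolute. Moreover $h(q)=\mathbb E\log\int_{\mathbb R}e^{X_q}$ is finite.*

(b) *Suppose that the means and covariances of Gaussian processes $X_n$ converge uniformly to those of $X_q$ on a bounded interval. Then there is a coupling for which $\int|e^{X_n}-e^{X_q}|\to0$ in probability on that interval.*

(c) *For admissible $q$, $m_q(\omega)=\mathbb E\int e^{i\omega u}p_q(u)du>0$. If $q\le q'$, then $m_q\le m_{q'}$ and $\mathbb ET_q^2\ge\mathbb ET_{q'}^2$.*

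(d) *The last inequality is strict if $q'-q$ is bounded away from zero on an interval.*

*Parts (a) and (b) also hold for the field defining $T^J$, with boxes for intervals and $\tau^{1-J}$ for $\tau^{-1}$.*

Admissibility gives $\psi_q(u)\ge c'|u|^{2H}$ for large $|u|$. Hence (a) and (b) have the following consequence. Suppose that the $q_k$ are admissible with a common constant, that $\psi_{q_k}\to\psi_q$ locally uniformly, and that $\mathcal W_k\to\mathbb R$. Then $p_{q_k,\mathcal W_k}\to p_q$ in law in $L^1((1+u^2)du)$, and the posterior moments are uniformly integrable. We refer to this as *continuity*.

**Proposition 5.2.** *Equation (4) has a unique admissible solution $q_*$. The iteration $m\mapsto m_{F(\cdot,m)}$ decreases to $m_{q_*}$ when started at 1. It increases to $m_{q_*}$ when started at $\frac14\mathbf 1_{(0,\omega_0]}$ with $\omega_0$ small. The solution for the parameters $(a/t^2,b/t)$ increases to $q_*$ as $t\uparrow1$.*

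**Proposition 5.3.** *In each regime and for each small $\delta>0$, there is an estimator whose normalized errors converge uniformly, in law and for second moments. As $\delta\to0$, its limit tends in the same sense to that of Theorem 3.1.*

**Proposition 5.4.** *In each regime, $\mathcal R_n$ is at least $1-o(1)$ times the value in Theorem 3.1. For $\gamma=\infty$, this holds even if $f=f_0$ is known.*

## 6. Appendix

### Proof 6.1 (Proof of Lemma 5.1)

(a) First let $\mathcal W$ be bounded. Choose intervals $I_0,I_u\subset\mathcal W$ of length $\tau$, containing $0$ and $u$ respectively. Jensen's inequality on each gives $p_{q,\mathcal W}(u)\le\tau^{-1}\exp(X_q(u)/2+R)$, where
$$R=-\frac1{2\tau}\int_{I_0}X_q-\frac1{2\tau}\int_{I_u}(X_q-X_q(u)).$$
We have $\operatorname{Var}R\le2$. As $\sqrt{\psi_q}$ is subadditive, $|\mathbb ER|\le1+\sqrt{\psi_q(u)}$. The mean of the exponential is thus at most $\exp(-\psi_q(u)/4+2+2\sqrt{\psi_q(u)})$, which gives the bound.

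The derivative in $W$ of $\log\int_{-W}^We^{X_q}$ is the sum of the values of $p_{q,[-W,W]}$ at $\pm W$. Its mean is integrable at infinity, so $h(q)$ is finite. Unbounded windows follow by Fatou's lemma.

(b) Couple the processes on a finite grid, and refine the grid slowly. This gives $\sup_u\mathbb E|X_n(u)-X_q(u)|^2\to0$. Gaussian exponential moments conclude. Both proofs apply to boxes.

(c) Let $u^*$ be uniform on $[-W,W]$, and observe $\sqrt{q(\omega)}(e^{-i\omega u^*}-1)$ in complex white noise. Given $u^*$, the posterior recentred at $u^*$ has the law of $p_{q,[-W,W]-u^*}$. With $v=\mathbb E[e^{i\omega u^*}\mid\text{data}]$, we have $\mathbb E|v|^2=\mathbb E[ve^{-i\omega u^*}]$. Passing from $q$ to $q'$ amounts to adding an independent observation with spectrum $q'-q$. Letting $W\to\infty$, we get the identity, the monotonicity, and
$$\mathbb ET_q^2-\mathbb ET_{q'}^2=\mathbb E(T_q-T_{q'})^2\qquad\text{when }X_{q'}=X_q+X_{q'-q}. \tag{5}$$

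Suppose that $q$ is bounded away from zero on a compact interval $I$. The function $u\mapsto\psi_{\mathbf 1_I}(x)-\psi_{\mathbf 1_I}(u-x)$ lies in the Cameron–Martin space of $X_q$, and has a well separated maximum at $x$. Adding a large multiple of it to $X_q$ preserves null sets and concentrates $p_q$ near $x$. Hence $\int e^{i\omega u}p_q$ is not almost surely zero, and $m_q(\omega)>0$.

(d) Apply the same shift to $X_{q'-q}$, conditionally on $X_q$. Since $x$ is arbitrary, $T_{q'}$ is not a function of $X_q$. So (5) is positive. ∎

### Proof 6.2 (Proof of Proposition 5.2)

If $a=0$, positivity of $m_q$ gives $q_*=S/b$, reached after one step. In general the iteration is monotone by Lemma 5.1(c). Started at 1, it decreases.

We have $F(\omega,1/4)\ge cS(\omega)$ on $(0,1]$. For $q=cS\mathbf 1_{(0,\omega_0]}$ and $\lambda=\omega_0^{-2H}$, we have $\psi_q(x/\omega_0)\asymp\lambda\min(x^2,|x|^{2H})$. Lemma 5.1(a) with $\tau\asymp1/(\omega_0\sqrt\lambda)$ gives $\mathbb E\int(\omega_0u)^2p_q=O(1/\lambda)$. Thus $m_q\ge1/4$ on $(0,\omega_0]$ when $\omega_0$ is small, and the second iteration increases.

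By continuity, both limits solve (4), and the upper limit dominates every admissible solution. It remains to show, for $a>0$, that two ordered solutions coincide.

Let $q_t=(1-t)q+t\tilde q$ and $\dot\psi=\psi_{\tilde q}-\psi_q$. On a bounded window, Gaussian integration by parts gives
$$\frac d{dt}\mathbb E\log\int_{\mathcal W}e^{X_{q_t}}=\mathbb E\Big[\frac12\iint\dot\psi(u-v)p(u)p(v)\,du\,dv-\int\dot\psi p\Big],\qquad p=p_{q_t,\mathcal W}.$$
Letting $\mathcal W\to\mathbb R$ and using Lemma 5.1(c), we get a form of the identity of [9]:
$$h(\tilde q)-h(q)=-\int_0^1\!\!\int_0^\infty(\tilde q-q)(1-m_{q_t})\,d\omega\,dt. \tag{6}$$

Let $q$ solve (4), put $m=m_q$, and take $\tilde q(\omega)=\lambda^{-1}q(\omega/\lambda)$. Then $X_{\tilde q}$ has the law of $X_q(\lambda\,\cdot)$, so the left side of (6) equals $-\log\lambda$.

We may differentiate at $\lambda=1$. Indeed, by Lemma 5.1(a), $m$ is $C^1$ with bounded derivative, and $1-m_{q_t}\le C(\omega^2\wedge1)$. By (4), $q+|\omega q'|$ is $O(F(\omega,1))$ near zero and $O(\omega^{-4H-1})$ at infinity. Dominated convergence and an integration by parts give
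$$-1=\int_0^\infty(\omega q)'(1-m)\,d\omega=\int_0^\infty\omega F(\omega,m(\omega))\,m'(\omega)\,d\omega.$$
The function $\omega\mapsto\int_{m(\omega)}^1\omega F(\omega,t)dt$ vanishes at $0$ and at $\infty$. Integrating its derivative yields
$$\int_0^\infty\!\!\int_{m(\omega)}^1-\partial_\omega\big(\omega F(\omega,t)\big)\,dt\,d\omega=1. \tag{7}$$
For $t>0$, the function $\omega F(\omega,t)=\omega^{-2H}\cdot tS/(a+btS)$ has a strictly negative derivative in $\omega$. So the integrand in (7) is positive. Two ordered continuous functions $m$ satisfying (7) must therefore be equal.

Finally, the solutions for $(a/t^2,b/t)$ increase with $t$, by monotone iteration. Their limit solves (4), and so equals $q_*$. ∎

### Proof 6.3 (Proof of Proposition 5.3)

Each pilot is computed on its own copy of size $\delta n$. From now on, $y$, $\mu_l$, $s_l$ and $n$ refer to the remaining copy. Constants may depend on $\delta$.

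#### Regime (G)

Put $r=(nAL^{2-2H})^{-1/2}$ and $\ell=\log(1/\gamma_n)$. Then $Lr\asymp\gamma_n^{H/(2H+1)}$, and the pilot with cutoff $L$ has errors $O(r)$ in every $L^p$. Set
$$M=\frac1{r\ell},\qquad w_l=\frac{Js_l}{1+Js_l}\mathbf 1_{l\le M},\qquad D=\sum_l l^2w_ls_l=nA\sum_{l\le M}\frac{l^{1-2H}}{1+(l/L)^{2H+1}}.$$
We have $M/L\to\infty$, and $\log(M/L)\sim\ell/6$ if $H=1/4$. Comparison with an integral gives $2D\sim I_n$ and $cr^{-2}\le D\le Cr^{-2}\ell$. Also $D_0:=g'(0)\sim D$. Define
$$\hat D=\max\Big(\frac D2,\sum_l l^2w_l\big(|z_{\cdot l}|^2-J^{-1}\big)\Big),\qquad\hat\alpha_j=\tilde\theta_j-\tilde\theta_1-\frac{U_j-U_1}{\hat D}.$$

All the following bounds hold in every $L^p$. Given the pilot, the sum in $\hat D$ has mean $D_0(1+O(M^2r^2))$ and variance at most $CM^2D/J$. Hence $\hat D/D_0=1+O(Mr)$. Since $|g(h)-D_0h|\le D_0M^2|h|^3$, (3) gives
$$e_j-e_1-\mathbb E[U_j-U_1\mid\tilde\theta]/\hat D=O(r/\ell)=o(D^{-1/2}).$$

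Rephase so that $z_{jl}=e^{ile_j}(\mu_l+\xi_{jl})$. In the centred part of $U_j$, replace each factor $e^{il(e_j-e_i)}$ by 1. The error has conditional variance at most $CM^2D\operatorname{av}_i(e_j-e_i)^2$, so it is $o(\sqrt D)$. What remains of $U_j-U_1$ is
$$\sum_l lw_l\operatorname{Im}\big[(\xi_{jl}-\xi_{1l})\overline{(\mu_l+\xi_{\cdot l})}\big].$$
The differences $\xi_{jl}-\xi_{1l}$ are independent of the averages $\xi_{\cdot l}$. Given these averages, this vector is Gaussian with covariance $\frac12V(\mathrm{Id}+\mathbf 1\mathbf 1^\top)$, where $V=\sum l^2w_l^2|\mu_l+\xi_{\cdot l}|^2$. As $w_l(s_l+1/J)=s_l$ for $l\le M$, we have $\mathbb EV\sim D$. Also $\operatorname{Var}V\le CM^2D=o(D^2)$. This proves the Gaussian limit, with all moments. The splitting changes $I_n$ by a factor that tends to 1 with $\delta$.

#### Regime (P)

Discarding curves if necessary, assume that $J\le N^2$. Put $\omega_l=l/N$, $a_n=N^{4H+1}/(n^2A^2J)$ and $b_n=N^{2H}/(nA)$. Let $F_n$ be $F$ with the parameters $(a_n,b_n)$. Then
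$$s_l=\frac{S(\omega_l)}{Nb_n},\qquad\frac{Nb_n^2}J=a_n,\qquad\frac{Jms_l^2}{1+Jms_l}=\frac{F_n(\omega_l,m)}N. \tag{8}$$
We use three pilots, so $(a_n,b_n)\to(a/t^2,b/t)$ with $t=1-3\delta$. By the last assertion of Proposition 5.2, it suffices to obtain the limit with these parameters. We denote them again by $(a,b)$.

*Step 1: local coordinates.* Give the pilots the cutoff $N$. Let $u_j=-Ne_j$ for the first one, and define $u_j',u_j''$ likewise for the others. These three vectors are independent, exchangeable and have zero sum, and their coordinates have bounded moments. Aligning with the first pilot and absorbing a common phase in $\mu_l$, we get
$$z_{jl}=\mu_le^{-i\omega_lu_j}+\xi_{jl}.$$
Fix a small $\omega_0$. Let $\mathcal E$ be the event that $\operatorname{av}u_j^2$ and $\operatorname{av}u_j'^2$ are at most $1/(2\omega_0^2)$. Then $\mathbb P(\mathcal E^c)\le C\omega_0^2$.

Let $K=\lfloor\sqrt{J\wedge N}\rfloor$. Divide the rows of $z$ into $K$ consecutive *folds* of nearly equal sizes. Divide the columns into consecutive *bins* of length $\lceil N/K\rceil$. The letter $\mathcal D$ denotes a collection of a bounded number of folds and bins.

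Consider functions $V_j^{\mathcal D}(\omega)$ of modulus at most 1. They are to be computed without the entries of $z$ in $\mathcal D$, and to vanish when $j$ is in a fold of $\mathcal D$. We say that they are *calibrated at $m$* if
$$\operatorname{av}_jV_j^{\mathcal D}(\omega)e^{-i\omega u_j}\to m(\omega),\qquad\operatorname{av}_j|V_j^{\mathcal D}(\omega)|^2\to m(\omega) \tag{9}$$
in $L^1$ on $\mathcal E$, uniformly in $\mathcal D$ and in bounded $\omega>0$. Put $m_0=\frac14\mathbf 1_{(0,\omega_0]}$, $q_k=F(\cdot,m_k)$ and $m_{k+1}=m_{q_k}$. We construct functions calibrated at each $m_k$.

*Step 2: initialization.* Since $J\le N^2$, all the pilot errors are uniformly $o_P(1)$. So the differences $u_j-u_j'$ and $u_j-u_j''$ can be read from the pilots with probability tending to one. Let $\varphi(\omega)=\operatorname{av}e^{-i\omega u_j}$ and $\chi(\omega)=\operatorname{av}e^{i\omega u_j'}$. On $\mathcal E$, both are within $1/4$ of 1 on $[0,\omega_0]$.

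For independent vectors $x,x'$, one of them exchangeable, the variance formula for a random permutation gives
$$\mathbb E|\operatorname{av}x_jx_j'-\operatorname{av}x_j\operatorname{av}x_j'|^2\le\frac{\mathbb E\operatorname{av}|x_j|^2\;\mathbb E\operatorname{av}|x_j'|^2}{J-1}.$$
Therefore
$$P_0(\omega):=\operatorname{av}e^{-i\omega(u_j-u_j')}=\varphi\chi+o_P(1),$$
$$P_1(\omega):=\operatorname{av}(u_j-u_j'')e^{-i\omega(u_j-u_j')}=i\frac{d\varphi}{d\omega}\chi+o_P(1).$$
These relations are uniform on $[0,\omega_0]$, because the Lipschitz constants are $O_P(1)$. Thus $\hat\varphi(\omega)=\exp(-i\int_0^\omega P_1/P_0)$ is uniformly consistent for $\varphi$ on $\mathcal E$. With independent random signs $\sigma_j$, set
$$V_j(\omega)=\frac1{4\hat\varphi(\omega)}+\sigma_j\Big(\frac14-\frac1{16|\hat\varphi(\omega)|^2}\Big)^{1/2}$$
if $\omega\le\omega_0$ and $\hat\varphi(\omega)$ is defined with modulus at least $1/2$. Otherwise set $V_j(\omega)=0$. Deleted folds contribute $o(1)$ to (9), so these functions are calibrated at $m_0$.

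*Step 3: iteration.* Suppose that $V$ is calibrated at $m=m_k$. Fix $\epsilon$ and $W$, and let $\mathcal B=[\epsilon,1/\epsilon]\cap\{m>0\}$. On this set $m$ is bounded away from zero. For $\omega_l\in\mathcal B$ and $l$ in a bin $\mathfrak b\notin\mathcal D$, put
$$\hat\mu_l^{\mathcal D}=w_l\operatorname{av}_j z_{jl}V_j^{\mathcal D\cup\{\mathfrak b\}}(\omega_l),\qquad w_l=\frac{Js_l}{1+Js_lm(\omega_l)}.$$
Put $\hat\mu_l^{\mathcal D}=0$ for the other $l$. For $j$ in a fold $\mathfrak f\notin\mathcal D$, define a density on $[-W,W]$ and a new function by
$$p_j^{\mathcal D}(u)\propto\exp\Big(2\operatorname{Re}\sum_l\overline{\hat\mu_l^{\mathcal D\cup\{\mathfrak f\}}}\,z_{jl}e^{i\omega_lu}\Big),\qquad\tilde V_j^{\mathcal D}(\omega)=\int e^{i\omega u}p_j^{\mathcal D}(u)\,du.$$

Given everything outside the bin $\mathfrak b$, we have
$$\hat\mu_l=w_l\big(\mu_lM_l+\zeta_l\sqrt{M_l'/J}\big),\qquad l\in\mathfrak b,$$
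where the $\zeta_l$ are independent $\mathcal{CN}(0,1)$ and $M_l,M_l'$ are the two averages in (9). We claim that, for continuous $\phi$,
$$\sum_l\phi(\omega_l)\overline{\hat\mu_l}\mu_l\to\int_{\mathcal B}\phi q_k,\qquad\sum_l\phi(\omega_l)|\hat\mu_l|^2\to\int_{\mathcal B}\phi q_k \tag{10}$$
in $L^1$ on $\mathcal E$, uniformly in $\mathcal D$.

On $\mathcal B$ we have $w_l\le Cb_n$ and $\sum|\mu_l|^2\le C/b_n$, and there are $O(K)$ bins. Sum the conditional standard deviations over the bins. The terms linear in $\zeta_l$ contribute $O(\sqrt{Kb_n/J})$. The terms in $|\zeta_l|^2-1$ contribute $O(b_n^2\sqrt{NK}/J)=O(\sqrt{K/N})$. Both tend to zero. Since $\sum w_l|\mu_l|^2+\sum w_l^2/J$ is bounded, (9) allows us to replace $M_l$ and $M_l'$ by $m(\omega_l)$. Finally,
$$w_l^2(m^2s_l+m/J)=w_lms_l=F_n(\omega_l,m)/N,$$
which proves (10).

Now condition on the pilots and on $\hat\mu^{\mathcal D\cup\{\mathfrak f\}}$. For $j\in\mathfrak f$, view the exponent of $p_j^{\mathcal D}$ as a function of $v=u-u_j$, and subtract its value at $v=0$. This gives independent Gaussian processes. Their mean is $2\operatorname{Re}\sum\overline{\hat\mu_l}\mu_l(e^{i\omega_lv}-1)$, and their increments of length $v$ have variance $4\sum|\hat\mu_l|^2(1-\cos\omega_lv)$.

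Apply (10) to the derivatives in $v$ and integrate. On $\mathcal E$, these two functions converge locally uniformly in probability to $-\psi_{q_k\mathbf 1_{\mathcal B}}$ and $2\psi_{q_k\mathbf 1_{\mathcal B}}$. Also $\mathbb P(|u_j|>W/2)\le C/W^2$. Let $n\to\infty$, then $\epsilon\to0$, then $W\to\infty$. By Lemma 5.1, the conditional law of $p_j^{\mathcal D}(u_j+\cdot)$ tends to that of $p_{q_k}$. Chebyshev's inequality within each fold and Lemma 5.1(c) give (9) for $\tilde V$, with limit $m_{k+1}$. Choosing $\epsilon_n\to0$ and $W_n\to\infty$ slowly completes the induction.

*Step 4: conclusion.* At level $k$, set $\hat\theta_j=\tilde\theta_j+N^{-1}\int up_j^\emptyset(u)du$ and $\hat\alpha_j=\hat\theta_j-\hat\theta_1$. The first $d$ curves lie in one fold. By Step 3, on $\mathcal E$ the vector $NZ_n$ converges in law to $(T_j-T_1)$, with independent $T_j$ distributed as $T_{q_k}$. Let $k\to\infty$ and then $\omega_0\to0$. Proposition 5.2 and the diagonal argument give the limit with $q_*$.

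For second moments, truncate $N(\hat\alpha_j-\tilde\theta_j+\tilde\theta_1)$ to $[-B,B]$. If $|u_j-u_1|\le B$, this does not increase the normalized error and bounds it by $2B$. Otherwise the normalized error is at most $2|u_j-u_1|$, which contributes $O(B^{-2})$ to its second moment. Letting $B\to\infty$ slowly preserves the limit law and gives convergence of second moments.

#### Regime (F)

Take $N=N_*$, one pilot, and the coordinates of Step 1. Estimate $(u_j-u_1)_j$ by the barycentre of the density proportional to $e^{G(x)}$ on $\{0\}\times[-W,W]^{J-1}$, where
$$G(x)=\sum_{\epsilon\le\omega_l\le1/\epsilon}\frac{s_l}{1+Js_l}\Big|\sum_jz_{jl}e^{i\omega_lx_j}\Big|^2. \tag{11}$$
On this band, $\max s_l\to0$ and $\sum s_l^2\delta_{\omega_l}\to S^2d\omega/J$. Put $v_j=x_j-u_j+u_1$ and rephase the noise. The pair $i<j$ contributes
$$2\operatorname{Re}\sum_l\frac{s_l}{1+Js_l}(\mu_l+\xi_{il})\overline{(\mu_l+\xi_{jl})}\,e^{i\omega_l(v_i-v_j)}.$$
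The terms linear in the noise have variance $O(\max s_l)$. The products $\xi_{il}\overline{\xi_{jl}}$, $i<j$, have uncorrelated real and imaginary parts of variance $1/2$, and are independent across $l$. So Lyapunov's theorem applies. The derivatives in $v$ have bounded second moments, which gives tightness.

Hence the recentred $G$ converges in law, locally uniformly, to $\sum_{i<j}X_{ij}(v_i-v_j)$ with the spectrum $S^2/J$ restricted to the band. Let $\epsilon\to0$ and $W\to\infty$, using Lemma 5.1, and truncate as in Step 4. The splitting changes $N_*$ by a factor that tends to 1 with $\delta$. ∎

### Proof 6.4 (Proof of Proposition 5.4)

Keep the coefficients of $f_0$ for $l<\log n$. Draw the other $\mu_l$ independently from $\mathcal{CN}(0,s_l)$. For $x\ge\log n$, the tail sum in (2) has variance $O(x^{-4H-1})$. By Kolmogorov's inequality on dyadic ranges, with probability tending to one its deviation is at most $x^{-2H-1/4}$ for all such $x$. For smaller $x$, the triangle inequality and the margin $\eta/3$ then give (2).

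So the prior gives $\mathcal F$ probability $1-o(1)$. The priors on $\alpha_2$ below are supported on intervals of the order of the rate, to which estimators may be truncated. The normalized loss is then bounded, and it suffices to bound the Bayes risk.

Under the prior, a column $l\ge\log n$ is a centred Gaussian vector with covariance $\mathrm{Id}+s_lvv^*$, where $v_j=e^{-il\theta_j}$. The Kullback divergence between its laws at $\theta$ and $\theta'$ is
$$\frac{s_l^2}{1+Js_l}\Big(J^2-\Big|\sum_je^{il(\theta_j-\theta_j')}\Big|^2\Big). \tag{12}$$

#### Regime (G)

Take $\theta=(-t/2,t/2,0,\dots,0)$, with a squared cosine prior on $|t|\le W/\sqrt{I_n}$. By (12), the columns $l>N_*\log(1/\gamma_n)$ have total divergence at most $CJ\sum s_l^2=o(1)$ from their law at $t=0$. They can be discarded.

By (12) again, the other columns have Fisher information
$$\sum_{l\le N_*\log(1/\gamma_n)}\frac{l^2Js_l^2}{1+Js_l}+O(n\log^2n)\sim\frac{I_n}2.$$
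The van Trees inequality [8] bounds the Bayes risk below by the inverse of the sum of this information and that of the prior. The latter is $\pi^2I_n/W^2$. Let $W\to\infty$.

#### Regime (F)

Take $\theta_1=0$, and let the other $N_*\theta_j$ be independent and uniform on $[-W,W]$. By (12), the columns outside the band $[\epsilon,1/\epsilon]$ have total divergence at most
$$C_W\int_{\omega\notin[\epsilon,1/\epsilon]}(\omega^2\wedge1)S^2\,d\omega+o(1)$$
from their law at $\theta=0$. Once they are discarded, the posterior is exactly the density defined by (11) with $z=y$. Its limit was found above. Let $n\to\infty$, $\epsilon\to0$ and $W\to\infty$.

#### Regime (P)

Take $\theta_j=u_j/N$, with the $u_j$ independent and uniform on $[-W,W]$. Consider one curve with a known spectral measure $Q$, which is either $\sum|\mu_l|^2\delta_{\omega_l}$ or $q\,d\omega$. Let $r_W[Q]$ be the Bayes risk for $u$. Let $m_W[Q](\omega)$ be the mean squared modulus of the posterior mean of $e^{i\omega u}$. As in Proof 6.1, these quantities depend only on $\psi_Q$ and are monotone in $Q$. They are continuous under weak convergence of $(\omega^2\wedge1)Q$ on $(0,\infty)$.

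If $a=0$, take $f=f_0$ known. Its spectral measure tends to $S\,d\omega$, so the normalized Bayes risk tends to $2r_W[S]$. Letting $W\to\infty$ concludes. From now on $a>0$. We use three facts.

*(i) Stability of posteriors.* If two joint laws are within $\epsilon$ in total variation, their posteriors are within $2\epsilon$ in mean total variation. By truncation, the posterior means of variables with bounded fourth moments are then close.

*(ii) Diffuse perturbations are invisible.* Let $\Delta$ be a centred random vector in $\ell^2$ with $\operatorname{tr}\operatorname{Cov}\Delta=O(1)$ and $\|\operatorname{Cov}\Delta\|_{\rm op}\to0$. If $\xi$ is an independent white noise, the total variation distance between $\Delta+\xi$ and $\xi$ tends to zero.

Indeed, the likelihood ratio minus one is the average over $\Delta$ of $e^{2\operatorname{Re}(\Delta|\xi)-\|\Delta\|^2}-1$. The part where $\|\Delta\|>B$ has $L^1$ norm $O(B^{-2})$. The other part has second moment at most $C_B\mathbb E|(\Delta|\Delta')|$, where $\Delta'$ is an independent copy. Finally,
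$$\mathbb E|(\Delta|\Delta')|^2\le\|\operatorname{Cov}\Delta\|_{\rm op}\operatorname{tr}\operatorname{Cov}\Delta.$$

*(iii) Pinning.* Draw $\tau$ uniformly in $\{0,\dots,\lfloor\sqrt J\rfloor-1\}$ and reveal the last $\tau$ of the $u_j$. This can only lower the risk. A *system* $\mathcal G$ consists of this information and of the data, from which we remove a bounded number of columns and a bounded number of the first $J-\sqrt J$ rows. For every system and every bounded $\phi$,
$$\mathbb E\big\|\operatorname{Cov}\big((\phi(u_j))_j\mid\mathcal G\big)\big\|_{\rm HS}^2\le C\|\phi\|_\infty^4J^{3/2}. \tag{13}$$
Indeed, by the Cauchy–Schwarz inequality, revealing $u_i$ lowers the conditional variance of $\phi(u_j)$, on average, by at least $|\operatorname{Cov}(\phi(u_i),\phi(u_j)\mid\mathcal G)|^2/\|\phi\|_\infty^2$. For two distinct rows that are never pinned, exchangeability lets us replace $i$ by the next row to be pinned. Averaging over $\tau$ then telescopes, and bounds the mean squared covariance by $C\|\phi\|_\infty^4/\sqrt J$. There are only $O(J^{3/2})$ other pairs.

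Write $\langle\cdot\rangle=\mathbb E[\cdot\mid\mathcal G]$. Summing over the rows and columns present in $\mathcal G$, put
$$\hat m_{\mathcal G}(\omega)=\operatorname{av}_j|\langle e^{i\omega u_j}\rangle|^2,\qquad\hat Q_{\mathcal G}=\sum_l|\langle\mu_l\rangle|^2\delta_{\omega_l}.$$
Define $m^{(0)}=1$, $q^{(k)}=\max(q_*,F(\cdot,m^{(k)}))$ and $m^{(k+1)}=m_W[q^{(k)}]$. We prove by induction the statements
$$(\mathrm M_k):\quad\sup_{\omega\in I}\mathbb E\big(\hat m_{\mathcal G}(\omega)-m^{(k)}(\omega)\big)_+\to0,$$
$$(\mathrm Q_k):\quad\mathbb E\Big(\hat Q_{\mathcal G}(I)-\int_Iq^{(k)}\Big)_+\to0.$$
They are to hold for every compact interval $I\subset(0,\infty)$, uniformly over systems with any given bound on the number of removals. Statement $(\mathrm M_0)$ is trivial.

*From $(\mathrm M_k)$ to $(\mathrm Q_k)$.* Fix an integer $s$. Remove from $\mathcal G$ any $s$ columns with $\omega_l\in I$, and call the result $\mathcal G'$.

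Suppose first that $b>0$, so that $Js_l\asymp1$. Condition on $\mathcal G'$ and on the $s$ coefficients $\mu_l$. By (13) and (ii), the removed columns can be replaced, at a total variation cost $o(1)$, by
$$y_{jl}=\mu_l\,\mathbb E[e^{-i\omega_lu_j}\mid\mathcal G']+\xi_{jl}.$$
In this linear Gaussian model, the posterior means of the $\sqrt N\mu_l$ are independent given $\mathcal G'$, with laws $\mathcal{CN}(0,F_n(\omega_l,\hat m_{\mathcal G'}(\omega_l)))$.

Suppose next that $b=0$. If $J'$ is the number of rows of $\mathcal G$, then
$$\sqrt N\langle\mu_l\rangle=\Big\langle\frac{\sqrt Ns_l}{1+J's_l}\sum_jy_{jl}e^{i\omega_lu_j}\Big\rangle.$$
The variable in brackets is Gaussian with bounded variance. Since $Js_l\to0$, the removed columns can be replaced by pure noise at a cost $o(1)$. The posterior means of these variables then become conditionally independent centred Gaussians, with variances $F(\omega_l,\hat m_{\mathcal G'}(\omega_l))+o(1)$.

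In both cases, (i) and $(\mathrm M_k)$ give
$$\mathbb E\Big(\frac1s\sum_{l\text{ removed}}\big(N|\langle\mu_l\rangle|^2-q^{(k)}(\omega_l)\big)\Big)_+\le\frac C{\sqrt s}+o(1).$$
Average over the choice of the $s$ columns, apply Jensen's inequality, and let $s\to\infty$. This is $(\mathrm Q_k)$.

*From $(\mathrm Q_k)$ to $(\mathrm M_{k+1})$.* Now let $\mathcal G'$ be obtained by removing $s$ rows that are never pinned. Let $J'$ be its number of rows, and put $\mu_l'=\mathbb E[\mu_l\mid\mathcal G']$. For $l\ge\log n$, conditionally on $\mathcal G'$ and on the shifts of its rows,
$$\mu_l=\mu_l^u+\nu_l,\qquad\mu_l^u=\kappa_l\sum_jy_{jl}e^{i\omega_lu_j},\qquad\kappa_l=\frac{s_l}{1+J's_l},$$
where the $\nu_l$ are independent $\mathcal{CN}(0,\kappa_l)$. For smaller $l$, put $\mu_l^u=\mu_l$ and $\nu_l=0$. We show that the removed rows $(\mu_l^u+\nu_l)e^{-i\omega_lu_j}+\xi_{jl}$ can be replaced, at a total variation cost $o(1)$, by
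$$y_{jl}=\mu_l'e^{-i\omega_lu_j}+\nu_l+\xi_{jl}. \tag{14}$$

Set $\lambda_l=(\omega_l^2\wedge1)F_n(\omega_l,1)/N$. The sum of the $\lambda_l$ is bounded, and its part outside the band $[\epsilon,1/\epsilon]$ tends to zero with $\epsilon$, uniformly in large $n$. Apply (12) to $s$ rows, with $\kappa_l$ in place of $s_l$. Dropping the phase that multiplies $\nu_l$ costs a divergence at most
$$C\sum_l\kappa_l^2(\omega_l^2\wedge1)\le\frac CJ\sum_l\lambda_l\to0.$$

Next let $\Delta_l=\mu_l^u-\mu_l'$. Comparing $\mu_l^u$ with the $\mathcal G'$-measurable variable $\kappa_l\sum_jy_{jl}$ gives $\mathbb E|\Delta_l|^2\le C_W\lambda_l$. So the conditional covariance of $\Delta$ has trace $O_P(1)$, with a small contribution from outside the band. Inside the band,
$$\Delta_l=\sum_{p\ge1}\frac{(i\omega_l)^p}{p!}\,\kappa_l\sum_jy_{jl}\big(u_j^p-\mathbb E[u_j^p\mid\mathcal G']\big).$$
The matrix $(y_{jl})$ restricted to the band has operator norm $O_P(\sqrt N+\sqrt J+\sqrt{J/b_n})$. By (8) and $a>0$, the matrix $(\kappa_ly_{jl})$ therefore has norm $O_P(J^{-1/2})$. With (13), this gives
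$$\|\operatorname{Cov}(\Delta_{\rm band}\mid\mathcal G')\|_{\rm op}^{1/2}=O_P\big(e^{W/\epsilon}J^{-1/2}J^{3/8}\big)\to0.$$
Hence (ii) applies conditionally on $\mathcal G'$, $\nu$ and the $s$ removed shifts. This proves (14).

In (14), $\nu$ is independent of all the other variables. Revealing it leaves $s$ conditionally independent curves with known spectral measure $\hat Q_{\mathcal G'}$, and increases the expectation of any convex function of the posterior means. By exchangeability, Jensen's inequality and (i),
$$\mathbb E\big(\hat m_{\mathcal G}(\omega)-m^{(k+1)}(\omega)\big)_+\le\mathbb E\big(m_W[\hat Q_{\mathcal G'}](\omega)-m^{(k+1)}(\omega)\big)_++s^{-1/2}+o(1).$$

For $l\ge\log n$ we have $(\omega_l^2\wedge1)\mathbb E|\mu_l'|^2\le\lambda_l$. The other frequencies contribute $O(n\log^2n/N^2)=o(1)$ in total. So the random measures $(\omega^2\wedge1)\hat Q_{\mathcal G'}$ are tight. By $(\mathrm Q_k)$, every limit in law is almost surely dominated by $(\omega^2\wedge1)q^{(k)}d\omega$. Continuity and monotonicity of $m_W$ now give $(\mathrm M_{k+1})$. The convergence is uniform on $I$, because the functions involved are $2W$-Lipschitz in $\omega$.

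*Conclusion.* Apply (14) to rows 1 and 2, and reveal $\nu$. The same tightness argument shows that, for every $k$ and $W$,
$$\liminf N^2\mathcal R_n\ge2\,r_W[q^{(k)}].$$
Fix $k$ and let $W\to\infty$. The functions $q^{(k)}$ lie between $q_*$ and $F(\cdot,1)$. By continuity, $m^{(k)}$ tends to the $k$-th term of the decreasing iteration of Proposition 5.2. Letting $k\to\infty$, we obtain $\liminf N^2\mathcal R_n\ge2\,\mathbb ET_{q_*}^2$. ∎

## References

[1] A. Barnett, L. Greengard, A. Pataki and M. Spivak. Rapid solution of the cryo-EM reconstruction problem by frequency marching. *SIAM J. Imaging Sci.* 10 (2017).

[2] M. Bayati and A. Montanari. The dynamics of message passing on dense graphs, with applications to compressed sensing. *IEEE Trans. Inform. Theory* 57 (2011).

[3] J. Bigot and S. Gadat. A deconvolution approach to estimation of a common shape in a shifted curves model. *Ann. Statist.* 38 (2010).

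[4] J. Bigot and X. Gendre. Minimax properties of Fréchet means of discretely sampled curves. *Ann. Statist.* 41 (2013).

[5] I. Castillo and E. Cator. Semiparametric shift estimation based on the cumulated periodogram for non-regular functions. *Electron. J. Stat.* 5 (2011).

[6] A. Dalalyan, G. Golubev and A. Tsybakov. Penalized maximum likelihood and semiparametric second-order efficiency. *Ann. Statist.* 34 (2006).

[7] F. Gamboa, J.-M. Loubes and E. Maza. Semi-parametric estimation of shifts. *Electron. J. Stat.* 1 (2007).

[8] R. Gill and B. Levit. Applications of the van Trees inequality: a Bayesian Cramér–Rao bound. *Bernoulli* 1 (1995).

[9] D. Guo, S. Shamai and S. Verdú. Mutual information and minimum mean-square error in Gaussian channels. *IEEE Trans. Inform. Theory* 51 (2005).

[10] I. Ibragimov and R. Has'minskii. *Statistical Estimation: Asymptotic Theory*. Springer, 1981.

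[11] C. Knapp and G. Carter. The generalized correlation method for estimation of time delay. *IEEE Trans. Acoust. Speech Signal Process.* 24 (1976).

[12] I. Kotlarski. On characterizing the gamma and the normal distribution. *Pacific J. Math.* 20 (1967).

[13] M. Lelarge and L. Miolane. Fundamental limits of symmetric low-rank matrix estimation. *Probab. Theory Related Fields* 173 (2019).

[14] A. Montanari. Estimating random variables from random sparse observations. *Eur. Trans. Telecommun.* 19 (2008).

[15] A. Novikov, N. Kordzakhia and T. Ling. On moments of Pitman estimators: the case of fractional Brownian motion. *Theory Probab. Appl.* 58 (2014).

[16] A. Perry, A. Wein, A. Bandeira and A. Moitra. Message-passing algorithms for synchronization problems over compact groups. *Comm. Pure Appl. Math.* 71 (2018).

[17] H. Rubin and K.-S. Song. Exact computation of the asymptotic efficiency of maximum likelihood estimators of a discontinuous signal in a Gaussian white noise. *Ann. Statist.* 23 (1995).

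[18] M. Vimond. Efficient estimation for a subclass of shape invariant models. *Ann. Statist.* 38 (2010).

[19] K. Yang, T. Wee and Z. Fan. Asymptotic mutual information in quadratic estimation problems over compact groups. arXiv:2404.10169.
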